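\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\one}{\mathbf 1}

\title[A Lindeberg--Feller theorem for intermittent maps]{A Lindeberg--Feller theorem for time-dependent intermittent maps with arbitrary bounded parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

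\begin{document}

\begin{abstract}
We consider compositions of Liverani--Saussol--Vaienti maps along an arbitrary bounded sequence of parameters. The parameters may exceed $1$, so the individual maps may have infinite invariant measures. For observables that have an extremum at the neutral fixed point and are flat enough there, we determine the variance of the Birkhoff sums up to constant factors, and we prove that the self-norming central limit theorem holds if and only if a Lindeberg condition is satisfied. The condition involves only the parameters, and it is also equivalent to the weak invariance principle. We bound the rate of convergence, and we find exactly how sparsely a fast map can be inserted among infinite measure maps if the central limit theorem is to hold. The proofs rest on a coupling whose cost, counted in visits to the expanding region, is bounded uniformly over all sequences.
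\end{abstract}

\maketitle

\section{Introduction}

This paper is about the self-norming central limit theorem (CLT)
\begin{equation}\label{eq:clt}
\frac{S_n-\bE S_n}{\sqrt{\Var S_n}}\stackrel{D}{\to}\cN(0,1)
\end{equation}
for Birkhoff sums $S_n$ along compositions $T_{\alpha_n}\circ\cdots\circ T_{\alpha_1}$ of the intermittent maps of Liverani, Saussol and Vaienti \cite{LSV}. For a single map $T_\alpha$ and a typical observable the picture is well known. Fluctuations are Gaussian if $\alpha<1/2$ and stable if $1/2<\alpha<1$ \cite{Go}. If $\alpha\ge1$, the invariant measure is infinite and the limit laws are those of infinite ergodic theory \cite{Aa}.

For a general sequence of parameters, \eqref{eq:clt} was first studied by Nicol, T\"or\"ok and Vaienti \cite{NTV}. Hella and Lepp\"anen \cite{HeL} proved it with a rate of convergence when $\sup_k\alpha_k<1/3$ and the variance grows fast enough. Both works build on the memory loss estimate of \cite{AHNTV}, which was made sharp in \cite{KL}. Recently Fleming-V\'azquez and Wang \cite{FW} obtained the weak invariance principle with a rate when $\sup_k\alpha_k<1/2$ and $\Var S_n\ge cn^{2b}$ for some $b>\sup_k\alpha_k$. See also \cite{HaL} for error bounds, and \cite{DH} for uniformly expanding maps, where divergence of the variance is enough. When the parameters are random, some of them can be allowed to be larger \cite{BQT,LSVW,DHL}.

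The conditions in these works are sufficient ones. For deterministic sequences they are expressed through the worst map, together with an assumption on the variance. Our purpose is to decide for which sequences \eqref{eq:clt} is true. We assume only that $\sup_k\alpha_k<\infty$, and we consider observables such as the occupation time of $(1/2,1]$ or, when $\sup_k\alpha_k<1$, any non-constant monotone Lipschitz function. There are three results.

\begin{itemize}
\item[(1)] The standard deviation of $S_n$ is comparable to a quantity $s_n$ computed from the parameters. No assumption on its growth is needed.\smallskip
\item[(2)] The CLT \eqref{eq:clt} holds \emph{if and only if} an explicit Lindeberg condition on the parameters is satisfied. In particular its validity does not depend on the observable, and it implies the weak invariance principle. The sufficiency comes with a bound on the Kolmogorov distance, which is valid for observables of either sign.\smallskip
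\item[(3)] The CLT can hold although almost all of the maps have infinite invariant measures. Suppose that $\alpha_k=\gamma<1/2$ at the times $k=\lfloor m^a\rfloor$, $m\ge1$, and $\alpha_k=\beta>1$ at all other times. Then \eqref{eq:clt} holds if and only if $a<\beta/\gamma$.
\end{itemize}

The memory loss estimates of \cite{AHNTV,KL} require $\sup_k\alpha_k<1$. Beyond that range, return times to $(1/2,1]$ need not be integrable. We therefore measure the cost of a coupling by the number of visits to $(1/2,1]$ that two orbits fail to share, however long this takes. Proposition \ref{prop:coupling} bounds the expected cost uniformly over all sequences. Its Lyapunov function is the value of a conditional density at the neutral fixed point. Coupling through hazard rates is a classical device for renewal processes with decreasing failure rate \cite{Br,Li}. Here the returns are neither independent nor stationary, and the hazard rates are only approximately ordered. Given the coupling, sufficiency is proved by martingale approximation, with a second approximation for the conditional variances in the spirit of \cite{KKM}. The lower bound on the variance and the necessity need separate arguments.

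\subsection{Notation}
The letters $C$ and $c$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on the numbers $\beta,q,B$ introduced below and on the Lipschitz constant of the logarithm of the initial density. We write $a\asymp b$ if $cb\le a\le Cb$, and $j\wedge k=\min\{j,k\}$. The Kolmogorov and Wasserstein-$1$ distances are denoted by $d_K$ and $d_W$, and $Z$ is a standard normal variable.

\subsection{Outline of the paper}
Section \ref{sec:results} contains the definitions, the results and one short proof. The coupling is constructed in Section \ref{sec:coupling}. The main theorems are proved in Sections \ref{sec:var} and \ref{sec:iff}, and the result on sparse sequences in Section \ref{sec:sparse}.

\section{Results}\label{sec:results}

For $\alpha>0$ let
\[
T_\alpha(x)=\begin{cases}x(1+2^\alpha x^\alpha),&x\in[0,1/2],\\ 2x-1,&x\in Y=(1/2,1].\end{cases}
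\]
Let $g_\alpha:[0,1]\to[0,1/2]$ be the inverse of the left branch, and let $R(x)=(1+x)/2$. The transfer operator acts on $C([0,1])$ by
\[
\cL_\alpha h=g_\alpha'\cdot h\circ g_\alpha+\tfrac12\,h\circ R .
\]

\subsection{Time-dependent intermittent maps}
Fix $\beta\in(0,\infty)$ and any sequence with $0<\alpha_k\le\beta$. Write $T_k,g_k,\cL_k$ for $T_{\alpha_k},g_{\alpha_k},\cL_{\alpha_k}$. Let $X_1$ have a density whose logarithm is Lipschitz on $[0,1]$, and set
\[
X_{k+1}=T_k(X_k),\qquad S_n=\sum_{k=1}^nf_k(X_k),\qquad \sigma_n^2=\Var S_n,\qquad W_n=\frac{S_n-\bE S_n}{\sigma_n}.
\]
We use two assumptions on the observables $f_k:[0,1]\to\bR$, with constants $q>\beta$ and $B\ge1$.

\medskip
\noindent\textbf{(F)} Each $f_k$ is locally Lipschitz on $(0,1/2]$ and on $Y$, with $|f_k(x)|\le Bx^q$ and $|f_k'(x)|\le Bx^{q-1}$.

\smallskip
\noindent\textbf{(P)} $f_k\ge0$ and $\int_0^1f_k\,dx\ge1/B$.
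\medskip

Adding constants to the $f_k$ does not change $W_n$. So if $\beta<1$, then (F) covers all uniformly Lipschitz observables. In that case (F) and (P) together cover, up to a sign, every non-constant Lipschitz function with a global extremum at $0$. For any $\beta$, both assumptions hold for $\one_Y$, and for every non-zero Lipschitz function $f\ge0$ that vanishes near $0$.

For $0\le j\le k$ define
\[
G_{j,k}=g_{j+1}\circ\cdots\circ g_k,\qquad x_{j,k}=G_{j,k}(1),\qquad \ka(j,k)=(\cL_k\cdots\cL_{j+1}1)(0),
\]
with $x_{j,j}=\ka(j,j)=1$. Note that $\ka(j,k)$ is non-decreasing in $k$. A point chosen uniformly at time $j+1$ avoids $Y$ during $(j,k]$ with probability $x_{j,k}$. We will see that $\ka(j,k)$ is comparable to one plus its expected number of visits to $Y$ during that period. An orbit that spends the period near the origin forfeits these visits, and we call $\ka(j,k)$ the \emph{capacity} of $(j,k]$. Put $w_0=1$, $w_j=\ka(0,j)-\ka(0,j-1)$, and define a measure on $[1,\infty)$ by
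\[
\nu_n=\sum_{j=0}^{n-1}w_j\sum_{k>j}(x_{j,k-1}-x_{j,k})\,\delta_{\ka(j,k\wedge n)} .
\]
Up to constant factors, $\nu_n$ counts the expected number of laminar phases of a given capacity before time $n$. Finally, let
\[
s_n^2=\int u^2\,d\nu_n(u),\qquad \Lambda_n(\ve)=\frac1{s_n^2}\int_{u>\ve s_n}u^2\,d\nu_n(u).
\]
All of these quantities depend on the parameters alone.

\begin{thm}\label{thm:var}
We have $s_n\to\infty$. If \textup{(F)} holds, then $\sigma_n\le Cs_n$. If \textup{(P)} holds as well, then $\sigma_n\ge cs_n-C$.
\end{thm}

For $t\in[0,1]$ let $k_n(t)=\max\{0\le k\le n:\sigma_k^2\le t\sigma_n^2\}$. The next theorem is our main result.

\begin{thm}\label{thm:main}
Let $(\alpha_k)$ be any bounded sequence of positive numbers, and assume \textup{(F)} and \textup{(P)}. The following are equivalent.
\begin{itemize}
\item[(a)] $W_n$ converges in distribution to $\cN(0,1)$.
\item[(b)] The process $t\mapsto(S_{k_n(t)}-\bE S_{k_n(t)})/\sigma_n$ converges in distribution in $D[0,1]$ to a standard Brownian motion.
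\item[(c)] $\Lambda_n(\ve)\to0$ for every $\ve>0$.
\end{itemize}
\end{thm}

The following bound does not require (P).

\begin{thm}\label{thm:rate}
Assume \textup{(F)} and $\sigma_n>0$. Then, for every $\ve>0$,
\[
d_K(W_n,Z)\le C\Bigl(\frac{s_n^2}{\sigma_n^2}\,\ve\Bigr)^{2/5}+C\Bigl(\frac{s_n^2}{\sigma_n^2}\,\Lambda_n(\ve)\Bigr)^{1/3}.
\]
\end{thm}

\begin{remark}
The classical Lindeberg--Feller theorem needs the negligibility of the summands as a separate hypothesis. No such hypothesis appears in Theorem \ref{thm:main}. The implication (a)$\Rightarrow$(c) uses the CLT at all large times, and we claim it only for a single sequence. The other results are uniform over sequences, so (c)$\Rightarrow$(b) also holds for triangular arrays, such as the quasistatic systems in \cite{HeL}.
\end{remark}

\begin{remark}
Some hypothesis like (P) is natural for necessity. If $\alpha_k\equiv\alpha\in(1/2,1)$, then (c) fails, but Lipschitz observables whose invariant mean equals their value at $0$ still have Gaussian limits \cite{Go}. Theorem \ref{thm:main} concerns normalization by $\sigma_n$ only. Thus (c) also fails for $\alpha_k\equiv1/2$, where \cite{Go} gives a Gaussian limit under another normalization. We do not claim that the exponents in Theorem \ref{thm:rate} are optimal.
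\end{remark}

\subsection{Parameters below one}
In the setting of \cite{HeL} the capacity of an interval is comparable to its length, and the criterion simplifies. For $1\le\ell\le n$ put $N_n(\ell)=\sum_{j=0}^{n-\ell}x_{j,j+\ell-1}$.

\begin{cor}\label{cor:finite}
Let $\beta<1$, and assume \textup{(F)} and \textup{(P)}. Then $\sigma_n^2\asymp\sum_{\ell\le n}\ell N_n(\ell)\ge n$ for large $n$, and the CLT holds if and only if
\[
\sum_{\ve\sigma_n<\ell\le n}\ell N_n(\ell)=o(\sigma_n^2)\qquad\text{for every }\ve>0 .
\]
For example, if $\alpha_k=\frac12-\frac14(\log(k+2))^{-a}$ with $a>0$, then the CLT holds if and only if $a<1$.
\end{cor}

\begin{proof}
For $\beta<1$, the densities $\cL_k\cdots\cL_{j+1}1$ are decreasing and bounded below by a constant $c>0$ \cite{LSV,AHNTV}. Since $\cL_\alpha h(0)=h(0)+h(1/2)/2$, we get $w_j\asymp1$ and $\ka(j,k)\asymp k-j$ for $k>j$. Replace $w_j$ by $1$ and $\ka(j,k\wedge n)$ by $(k\wedge n)-j$ in the definition of $\nu_n$. The resulting measure gives mass $N_n(\ell)$ to $[\ell,\infty)$. Summation by parts and Theorems \ref{thm:var} and \ref{thm:main} prove the first claim.

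In the example let $\delta_n=1/\alpha_n-2\asymp(\log n)^{-a}$, and note that $(\delta_j-\delta_n)\log n$ is bounded for $n/2\le j\le n$. By Lemma \ref{lem:branches}(iii) below, $N_n(\ell)\le Cn\ell^{-2-\delta_n}$, and the reverse bound holds for $\ell\le n/4$. Hence $\sigma_n^2\asymp n\min\{1/\delta_n,\log n\}$. If $a<1$, the sum over $\ell>\ve\sigma_n$ is $O(n\delta_n^{-1}(\ve\sigma_n)^{-\delta_n})=o(\sigma_n^2)$. If $a\ge1$, the range $n^{2/3}\le\ell\le n/4$ contributes at least $cn\log n$.
\end{proof}

\subsection{Sparse fast maps}
Our last result concerns sequences in which the maps with a finite invariant measure have density zero.

\begin{thm}\label{thm:sparse}
Let $0<\gamma<1/2$, $\beta>1$ and $a>1$. Let $\alpha_k=\gamma$ if $k=\lfloor m^a\rfloor$ for some integer $m\ge1$, and $\alpha_k=\beta$ otherwise. Assume \textup{(F)} and \textup{(P)}. Then the CLT holds if and only if $a<\beta/\gamma$. Moreover, for large $n$,
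\[
\sigma_n^2\asymp n^{1+(2/\beta-1)\min\{\vartheta,1\}},\qquad \vartheta=\frac{(1-1/a)\beta}{\beta-\gamma},
\]
with constants that also depend on $a$ and $\gamma$.
\end{thm}

For instance, take $\beta=2$ and $\gamma=1/3$. Applying $T_{1/3}$ at the fifth powers is enough for the CLT, and applying it at the sixth powers is not.

\section{Coupling of return times}\label{sec:coupling}

\subsection{Inverse branches}
The computation behind part (i) of the next lemma is the one that gives the invariant cone in \cite{LSV}.

\begin{lem}\label{lem:branches}
Let $0\le j\le j'\le k$.
\begin{itemize}
\item[(i)] $G=G_{j,k}$ is increasing and concave, with $G(0)=0$, $G'(0)=1$ and $|(\log G')'(x)|\le(1+\beta)/x$.
\item[(ii)] $x_{j,k}/2\le x_{j,k+1}<x_{j,k}\le x_{j',k}$, and
\[
x_{j,k}-x_{j,k+1}\le x_{j',k}-x_{j',k+1},\qquad \frac{x_{j,k+1}}{x_{j,k}}\ge\frac{x_{j',k+1}}{x_{j',k}} .
\]
\item[(iii)] For every $\gamma>0$ we have $x_{j,k}^{-\gamma}\ge1+(2^\gamma-1)\,\#\{i\in(j,k]:\alpha_i\le\gamma\}$. If $0<\xi\le1$ and $\sum_{j<i\le k}\xi^{\alpha_i}\le2$, then $x_{j,k}\ge c\xi$.
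\end{itemize}
\end{lem}

\begin{proof}
Each $g_\alpha$ is increasing and concave, with $g_\alpha(0)=0$, $g_\alpha'(0)=1$ and $g_\alpha(1)=1/2$. For $\alpha\le\gamma$ and $z=(2g_\alpha(x))^\alpha$,
\begin{equation}\label{eq:phi}
\frac{x^{1+\gamma}g_\alpha'(x)}{g_\alpha(x)^{1+\gamma}}=\frac{(1+z)^{1+\gamma}}{1+(1+\alpha)z},
\end{equation}
which is non-decreasing in $x$ and at least $1$. The left side is multiplicative under composition. Taking $\gamma=\beta$, we see that $x^{1+\beta}G'(x)$ is non-decreasing. Since $G'$ is non-increasing, (i) follows.

For (ii), use $x_{j,k+1}=G_{j,k}(1/2)$ and $x_{j,l}=G_{j,j'}(x_{j',l})$ for $l=k,k+1$, together with the facts that $G'\le1$ and that $G(x)/x$ is non-increasing.

By \eqref{eq:phi}, $g_\alpha(x)^{-\gamma}-x^{-\gamma}$ is non-increasing when $\alpha\le\gamma$, so it is at least $2^\gamma-1$. For other $\alpha$ it is non-negative. This gives the first claim in (iii). If the sequence $x_{k,k},x_{k-1,k},\dots,x_{j,k}$ falls below $\xi$, then its first term below $\xi$ is at least $\xi/2$. Each later application of a map $g_i$ divides it by at most $\exp((2\xi)^{\alpha_i})$. This gives the second claim.
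\end{proof}

\subsection{Histories, heights and hazards}
A \emph{return} is a time $k\ge1$ with $X_k\in Y$; by convention $0$ is also a return. Let $0=\tau_0<\tau_1<\cdots$ be the returns, and $\om_r=(\tau_0,\dots,\tau_r)$. A possible value $\om$ of some $\om_r$ is a \emph{history}, and $\om k$ is the history obtained by appending $k$. For $d\ge1$ we write $\om\sim_d\om'$ if the last $d$ entries of $\om$ and $\om'$ agree.

If $\om$ ends at $j$, let $\rho_\om$ be the conditional density of $X_{j+1}$ given $\om$. For $k>j$ put $\Xi_{j,k}=G_{j,k-1}\circ R$. If $j$ and $k$ are consecutive returns, then $X_{j+1}=\Xi_{j,k}(X_{k+1})$. Hence $\rho_{\om k}$ is proportional to $\Xi_{j,k}'\cdot\rho_\om\circ\Xi_{j,k}$. Since $\Xi_{j,k}'\le1/2$ and $\Lip(\log\Xi_{j,k}')\le1+\beta$, induction gives
\begin{equation}\label{eq:dist}
\Lip(\log\rho_\om)\le C,\qquad \Lip\bigl(\log(\rho_\om/\rho_{\om'})\bigr)\le C2^{-d}\quad\text{if }\om\sim_d\om' .
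\end{equation}
In particular $\rho_\om\asymp1$, and $\rho_\om/\rho_{\om'}=1+O(2^{-d})$ if $\om\sim_d\om'$. Given $\om$, the next return equals $k$ with probability
\begin{equation}\label{eq:p}
p(k\mid\om)=\int_{x_{j,k}}^{x_{j,k-1}}\rho_\om\,dx\asymp x_{j,k-1}-x_{j,k}.
\end{equation}
By Lemma \ref{lem:branches}(iii), it exceeds $j+\ell$ with probability at most $C\ell^{-1/\beta}$. So there are almost surely infinitely many returns.

The \emph{state} at time $k$ consists of $k$ and the history $\om$ of all returns up to time $k$. Let $\om$ end at $j\le k$. Given the state, $X_{k+1}$ has a density proportional to $G_{j,k}'\cdot\rho_\om\circ G_{j,k}$. The \emph{height} $\eta_k$ is the value of this density at $0$, and the \emph{hazard} $\lambda_k$ is the conditional probability that $k+1$ is a return:
\begin{equation}\label{eq:height}
\eta_k=\frac{\rho_\om(0)}{\int_0^{x_{j,k}}\rho_\om\,dx}\asymp\frac1{x_{j,k}},\qquad
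\lambda_k=\frac{\int_{x_{j,k+1}}^{x_{j,k}}\rho_\om\,dx}{\int_0^{x_{j,k}}\rho_\om\,dx}.
\end{equation}
The height is always at least $c$, and it is at most $C$ at a return. If $k+1$ is not a return, then $\eta_{k+1}=\eta_k/(1-\lambda_k)$. Therefore
\begin{equation}\label{eq:mart}
\bE\bigl[\eta_{k+1}\one_{\{k+1\text{ is not a return}\}}\bigm|\text{state at time }k\bigr]=\eta_k .
\end{equation}
So the mean height increases only at returns, each of which contributes an amount of order one. Also $\bE[\eta_k\mid\om]=(\cL_k\cdots\cL_{j+1}\rho_\om)(0)$ for a history $\om$ ending at $j\le k$. Writing $N(j,k]$ for the number of returns in $(j,k]$, we obtain
\begin{equation}\label{eq:cap}
1+\bE\bigl[N(j,k]\bigm|\om\bigr]\asymp\bE[\eta_k\mid\om]\asymp\ka(j,k)\le C/x_{j,k}.
\end{equation}
The last bound follows from \eqref{eq:height}, since the last return up to time $k$ is at least $j$. The uniform tail bound for return times now shows that
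\begin{equation}\label{eq:infty}
\inf_j\ka(j,j+\ell)\to\infty\qquad\text{as }\ell\to\infty .
\end{equation}

When $X_1$ is uniform, \eqref{eq:mart} gives $w_j=\bE[\eta_j\one_{\{j\text{ is a return}\}}]$. Our initial density is comparable to $1$, so $w_j\asymp\bP(j\text{ is a return})$. Given $n$, put $\ka_r=\ka(\tau_r,\tau_{r+1}\wedge n)$ if $\tau_r<n$, and $\ka_r=0$ otherwise. By \eqref{eq:p}, for every $\Phi\ge0$ with $\Phi(0)=0$,
\begin{equation}\label{eq:nu}
\bE\sum_r\Phi(\ka_r)\asymp\int\Phi\,d\nu_n .
\end{equation}
If $k>j$ is the first time with $\ka(j,k)\ge u$, then $x_{j,k-1}\le2x_{j,k}\le C/u$. Hence, for $u,y>0$,
\begin{equation}\label{eq:tail}
\bP(\ka_r\ge u\mid\om_r)\le C/u,\qquad \bE[\ka_r^2\one_{\{\ka_r\le y\}}\mid\om_r]\le Cy .
\end{equation}

\subsection{The coupling}
Consider two copies of the process of states. We define a \emph{cost} $e_k$ at each time $k$. It is $0$ if neither copy returns at time $k$, and $1$ if exactly one does. If both return, then $e_k=2^{-d}$, where $d$ is the largest integer such that the new histories are related by $\sim_d$.

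\begin{prop}\label{prop:coupling}
Two copies started at time $k_0$ from states with heights $\eta$ and $\eta'$ can be coupled so that
\[
\bE\sum_{k>k_0}e_k\le C\max\{\eta,\eta'\}.
\]
If both initial histories end at $k_0$ and are related by $\sim_d$, the bound improves to $C2^{-d}$.
\end{prop}

\begin{proof}
Let $U_k$ be independent and uniform on $[0,1]$. Each copy returns at time $k+1$ if and only if $U_k$ is at most its own hazard.

By \eqref{eq:dist} and \eqref{eq:height}, $\lambda_k=(1-x_{j,k+1}/x_{j,k})e^{O(x_{j,k})}$. If the last returns of the two copies are $j\le j'$, then Lemma \ref{lem:branches}(ii) gives
\begin{equation}\label{eq:H1}
\lambda_k\le\lambda_k'\,e^{Cx_{j',k}} .
\end{equation}
If their histories are related by $\sim_d$, then \eqref{eq:dist} gives
\begin{equation}\label{eq:H2}
|\log(\lambda_k/\lambda_k')|\le C2^{-d}x_{j,k}.
\end{equation}
We divide time into stages of two kinds. Within a stage, probabilities are conditioned on the past at its start.

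\smallskip
\textbf{Stages of the first kind.} Suppose the stage starts at time $k_1$. Call \emph{elder} the copy whose last return is earlier, or either copy in a tie, and use primes for the other. The stage ends at the next return $\zeta$ of the elder. On $\{\zeta>k\}$, by \eqref{eq:H1}, the elder returns alone at time $k+1$ with conditional probability
\[
(\lambda_k-\lambda_k')^+\le\min\{1-c,\,Cx_{j',k}\}\,\lambda_k ,
\]
where $j'$ is the last return of the other copy up to time $k$. In that case $\eta_{k+1}'\le C/x_{j',k}$. Since $\sum_{k\ge k_1}\bE[\lambda_k;\zeta>k]=1$, we obtain
\begin{equation}\label{eq:alone}
\bP(\text{the elder returns alone})\le1-c,\qquad \bE[\eta_\zeta';\ \text{the elder returns alone}]\le C .
\end{equation}
By \eqref{eq:mart}, $\eta_k\one_{\{\zeta>k\}}$ is a martingale. So is $\eta_k'$ minus the sum of its values at the returns of that copy in $(k_1,k]$. Fix $l\ge k_1$. By optional stopping, the expected number of returns of the other copy in $(k_1,\zeta\wedge l]$ is at most $C\bE\eta'_{\zeta\wedge l}$. On $\{\zeta>l\}$ we have $\eta_l'\le C\eta_l$, and at a joint return $\eta_\zeta'\le C$. Together with \eqref{eq:alone}, this gives
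\[
\bE\eta'_{\zeta\wedge l}\le C\bE[\eta_l;\zeta>l]+C\le C\eta_{k_1}.
\]
Letting $l\to\infty$, we find that the expected cost of the stage is at most $C\eta_{k_1}$.

\smallskip
\textbf{Stages of the second kind.} Such a stage starts at a joint return, with histories related by $\sim_d$ for some $d\ge1$. It ends when exactly one copy returns, and it may be infinite. Every joint return increases $d$ by one. So the cost is at most $2^{-d}$, plus $1$ if the stage ends.

Consider the wait for the next return of either copy while the histories are related by $\sim_i$. By \eqref{eq:H2}, that return is joint with probability at least $\exp(-C2^{-i})$. Hence the stage is infinite with probability at least $c$. Also by \eqref{eq:H2}, a single return at time $k+1$ has conditional probability at most $C2^{-i}x_{j,k}\max\{\lambda_k,\lambda_k'\}$, and it leaves the other copy with height at most $C/x_{j,k}$. Here $\max\{\lambda_k,\lambda_k'\}$ is the conditional probability that the wait ends at time $k+1$. Summing over $k$ and then over $i\ge d$ gives
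\begin{equation}\label{eq:sep}
\bE[\text{height of the copy that does not return};\ \text{the stage ends}]\le C2^{-d}.
\end{equation}

\smallskip
Start with a stage of the first kind. If a stage ends with a joint return, the next stage is of the second kind; otherwise it is of the first kind. From the start of any stage, the probability that this stage or the next one is infinite is at least $c$. So the number of stages has an exponential tail. By \eqref{eq:alone} and \eqref{eq:sep}, the expected cost of stage $i+1$ is at most $C$ times the probability that stage $i$ occurs. Summation proves the first claim.

For the second claim, start with a stage of the second kind and apply the first claim at its end. Since heights are at least $c$, \eqref{eq:sep} bounds the total expected cost by $C2^{-d}$.
\end{proof}

For a function $v$ on histories, let $\|v\|$ be the least $M$ such that $|v|\le M$, and $|v(\om)-v(\om')|\le M2^{-d}$ whenever $\om\sim_d\om'$. Given $v$ and $n$, let $\mathcal Z_\om$ be the conditional law of $\sum_{i>r,\,\tau_i\le n}v(\om_i)$ given $\om_r=\om$, and let $V(\om)$ be its mean. Put
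\begin{equation}\label{eq:D}
D(\om,k)=v(\om k)\one_{\{k\le n\}}+V(\om k)-V(\om),\qquad D_r=D(\om_r,\tau_{r+1}).
\end{equation}
The $D_r$ are martingale differences, $\bE[D_r\mid\om_r]=0$. They vanish when $\tau_r\ge n$, and their sum is the centered version of $\sum_{r\ge1,\,\tau_r\le n}v(\om_r)$.

\begin{cor}\label{cor:pot}
Let $\|v\|\le1$.
\begin{itemize}
\item[(i)] If $\om$ and $\om'$ end at $j\le k$, and $j\le n$, then $d_W(\mathcal Z_\om,\mathcal Z_{\om'})\le C\ka(j,k\wedge n)$.
\item[(ii)] If $\om\sim_d\om'$, then $|V(\om)-V(\om')|$ and $|D(\om,k)-D(\om',k)|$ are at most $C2^{-d}$.
\item[(iii)] $|D_r|\le C\ka_r$, and $\Var\sum_{r\ge1,\,\tau_r\le n}v(\om_r)\le Cs_n^2$.
\end{itemize}
Moreover, for $j\le i\le k$,
\begin{equation}\label{eq:mono}
\ka(i,k)\le C\ka(j,k),\qquad \sum_{j<l\le k}w_l\le C\ka(j,k).
\end{equation}
\end{cor}

\begin{proof}
For (i), run the first copy until time $k\wedge n$. By \eqref{eq:cap}, its expected number of returns and its expected final height are at most $C\ka(j,k\wedge n)$. If $k<n$, continue with the coupling of Proposition \ref{prop:coupling}, under which the remaining sums differ by at most $\sum_{l>k}e_l$. Part (ii) follows from the second claim of that proposition. Part (iii) follows from (i) and \eqref{eq:nu}.

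The first bound in \eqref{eq:mono} follows from \eqref{eq:cap} and from (i) with $v=1$ and $n=k$. For the second, condition on the first return in $(j,k]$, and use \eqref{eq:cap} and the first bound.
\end{proof}

\section{Proofs for Theorems \ref{thm:var} and \ref{thm:rate}}\label{sec:var}

\subsection{Martingale approximation}

\begin{lem}\label{lem:reward}
Assume \textup{(F)}. There is a function $v$ on histories with $\|v\|\le C$ such that $\widetilde S_k=\sum_{r\ge1,\,\tau_r\le k}v(\om_r)$ satisfies $|S_k-\widetilde S_k|\le C$ for all $k$. If \textup{(P)} holds, then $\bE[v(\om_{r+1})\mid\om_r]\ge c_1$ for a constant $c_1>0$.
\end{lem}

\begin{proof}
On the event $\{\om_r=\om\}$, where $\om$ ends at $j$, we have $S_j=F_\om(X_{j+1})$. Here $F_{(0)}=0$ and
\[
F_{\om k}=F_\om\circ\Xi_{j,k}+\sum_{i=j}^{k-1}f_{i+1}\circ\Xi_{i,k}.
\]
By concavity, $\Xi_{i,k}\asymp x_{i,k-1}$ and $\Xi_{i,k}'\le x_{i,k-1}$. By (F), the $i$th summand and its derivative are bounded on $(0,1]$ by $Cx_{i,k-1}^q\le C(k-i)^{-q/\beta}$. These bounds are summable because $q>\beta$. Since $\Xi_{j,k}'\le1/2$, it follows that $\Lip(F_\om)\le C$, and that $\Lip(F_\om-F_{\om'})\le C2^{-d}$ if $\om\sim_d\om'$.

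Let $A(\om)=\int F_\om\rho_\om\,dx$, so that $A(\om_r)=\bE[S_{\tau_r}\mid\om_r]$. Set $v((0))=0$ and $v(\om k)=A(\om k)-A(\om)$. Then $|v|\le C$. If $\om\sim_d\om'$, then $F_\om-F_{\om'}$ and $F_{\om k}-F_{\om'k}$ are within $C2^{-d}$ of the same constant. With \eqref{eq:dist}, this gives $|v(\om k)-v(\om'k)|\le C2^{-d}$. Hence $\|v\|\le C$.

If $\tau_r\le k<\tau_{r+1}$, then $\widetilde S_k=A(\om_r)=S_{\tau_r}+O(1)=S_k+O(1)$. Finally, under (P),
\[
\bE[v(\om_{r+1})\mid\om_r]=\bE[S_{\tau_{r+1}}-S_{\tau_r}\mid\om_r]\ge\int f_{\tau_r+1}\,\rho_{\om_r}\,dx\ge c_1 .\qedhere
\]
\end{proof}

From now on $V$ and $D_r$ refer to this $v$ and to the horizon $n$. Thus
\begin{equation}\label{eq:SD}
S_n-\bE S_n=\sum_rD_r+O(1).
\end{equation}
The sequence $s_n$ is non-decreasing, and $s_n^2\ge\nu_n(\bR)=\ka(0,n-1)\ge1$. So $s_n\to\infty$ by \eqref{eq:infty}, and $\sigma_n\le Cs_n$ by Corollary \ref{cor:pot}(iii).

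\subsection{The lower bound on the variance}
The bound $|D_r|\le C\ka_r$ cannot in general be reversed pointwise. The next lemma reverses it on average. Let $\Psi(u)=\min\{|u|,|u|^3\}$.

\begin{lem}\label{lem:charge}
Assume \textup{(F)} and \textup{(P)}. There are constants $K\ge2$ and $m_0$ such that, for all $n$ and all integers $m\ge m_0$,
\[
\nu_n([Km,\infty))\le C\,\bE\sum_r\Psi(D_r/m).
\]
\end{lem}

\begin{proof}
Put $\psi(\om)=\bE[\Psi(D_r/m)\mid\om_r=\om]$ and $\pi(\om)=\bP(\ka_r\ge Km\mid\om_r=\om)$. We will show that
\begin{equation}\label{eq:charge}
\pi(\om)\le C\psi(\om)+\frac Cm\,\bE\Bigl[\sum_{i=0}^m\psi(\om_{r+i})\Bigm|\om_r=\om\Bigr].
\end{equation}
Taking expectations, summing over $r$ and using \eqref{eq:nu} then proves the lemma. For the rest of the proof we condition on $\om_r=\om$, which ends at $j$. We may assume that $j<n$ and $\ka(j,n)\ge Km$, since otherwise $\pi(\om)=0$. Let $k_0\le n$ be the first time with $\ka(j,k_0)\ge Km$. Then $\pi(\om)=\sum_{k\ge k_0}p(k\mid\om)$, and $\pi(\om)\le C/m$ by \eqref{eq:tail}.

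\smallskip
\textbf{Step 1.} Let $N=N(j,k_0-1]$. By \eqref{eq:cap}, $\bE N\ge c\ka(j,k_0)-2$. Expanding the square and conditioning on the earlier return of each pair, we get $\bE N^2\le C\ka(j,k_0)^2$ from \eqref{eq:cap} and \eqref{eq:mono}. If $K$ is large, the Paley--Zygmund inequality gives a constant $c_0>0$ with
\begin{equation}\label{eq:PZ}
\bP(\tau_{r+m}<k_0)\ge3c_0 .
\end{equation}
The variables $v(\om_{r+i})-\bE[v(\om_{r+i})\mid\om_{r+i-1}]$ are bounded martingale differences. By Doob's inequality, if $m_0$ is large, then with probability at least $1-c_0$,
\begin{equation}\label{eq:gain}
\sum_{i=1}^lv(\om_{r+i})\ge c_1l-c_1m/8\qquad\text{for all }l\le m .
\end{equation}

\smallskip
\textbf{Step 2.} Let $\mathcal B$ be the event that $|\sum_{i<l}D_{r+i}|>c_1m/8$ for some $l\le m$. We claim that
\begin{equation}\label{eq:B}
\bP(\mathcal B)\le C\,\bE\sum_{i<m}\psi(\om_{r+i}).
\end{equation}
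Write $D_{r+i}=\xi_i+\xi_i'$, where $\xi_i$ is $D_{r+i}\one_{\{|D_{r+i}|\le m\}}$ minus its conditional mean given $\om_{r+i}$. Then $\bE|\xi_i'|\le2m\,\bE\psi(\om_{r+i})$ and $\bE\xi_i^4\le Cm^4\,\bE\psi(\om_{r+i})$. By \eqref{eq:tail}, $|D_{r+i}|$ exceeds $u$ with conditional probability at most $C/u$. So the conditional variance $b_i$ of $\xi_i$ satisfies
\[
b_i\le Cy+m^3\psi(\om_{r+i})/y\qquad\text{for every }y>0 .
\]
Hence $b_i^2\le Cm^3\psi(\om_{r+i})$, and $(\sum_{i<m}b_i)^2\le Cm^4\sum_{i<m}\psi(\om_{r+i})$. Burkholder's inequality \cite[Theorem 21.1]{Bu} now gives
\[
\bE\max_{l\le m}\Bigl|\sum_{i<l}\xi_i\Bigr|^4\le C\,\bE\Bigl(\sum_{i<m}b_i\Bigr)^2+C\sum_{i<m}\bE\xi_i^4\le Cm^4\,\bE\sum_{i<m}\psi(\om_{r+i}).
\]
Markov's inequality, applied to both parts, proves \eqref{eq:B}.

\smallskip
\textbf{Step 3.} If $\bP(\mathcal B)\ge c_0$, then \eqref{eq:charge} follows from \eqref{eq:B} and $\pi(\om)\le C/m$. Otherwise, with probability at least $c_0$, the events in \eqref{eq:PZ} and \eqref{eq:gain} occur and $\mathcal B$ does not. On this event, for $m/2\le l\le m$,
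\[
V(\om)-V(\om_{r+l})=\sum_{i=1}^lv(\om_{r+i})-\sum_{i<l}D_{r+i}\ge c_1m/4 .
\]
For every $k\ge k_0$, the histories $\om k$ and $\om_{r+l}k$ end at the same time. So by Corollary \ref{cor:pot}(ii), after increasing $m_0$,
\[
D(\om_{r+l},k)-D(\om,k)\ge c_1m/4-C\ge c_1m/5 .
\]
One of the two terms on the left therefore has modulus at least $c_1m/10$. Moreover, $p(k\mid\om_{r+l})\ge c\,p(k\mid\om)$ by \eqref{eq:p} and Lemma \ref{lem:branches}(ii). Summing over $k\ge k_0$, we obtain $\pi(\om)\le C\psi(\om)+C\psi(\om_{r+l})$ on this event. Averaging over $l$ and taking the expectation gives \eqref{eq:charge}.
\end{proof}

Let $m_1\ge m_0$ be an integer. Multiply the bound in Lemma \ref{lem:charge} by $m^2$ and sum over $m=2^im_1$, $i\ge0$. This yields
\begin{equation}\label{eq:reverse}
\int_{u\ge Km_1}u^2\,d\nu_n(u)\le C\,\bE\sum_rD_r^2\min\{1,|D_r|/m_1\}.
\end{equation}

\begin{proof}[Proof for Theorem \ref{thm:var}]
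Only the lower bound remains. By \eqref{eq:infty}, there is a constant $\ell_0$ with $\ka(j,j+\ell_0)\ge Km_0$ for all $j$. Each $j\le n-\ell_0$ contributes at least $w_jx_{j,j+\ell_0-1}\ge2^{-\ell_0}w_j$ to $\nu_n([Km_0,\infty))$. Since $w_j\le C$, we get $\nu_n(\bR)\le C+C\nu_n([Km_0,\infty))$. Now \eqref{eq:reverse} with $m_1=m_0$ gives $s_n^2\le C+C\,\bE\sum_rD_r^2$, and \eqref{eq:SD} completes the proof.
\end{proof}

\subsection{Normal approximation}
We use the theorem of Heyde and Brown \cite{HB}: if $(\xi_r)$ is a finite sequence of martingale differences with $\bE\sum_r\xi_r^2=1$, and $b_r$ is the conditional variance of $\xi_r$ given the past, then
\begin{equation}\label{eq:HB}
d_K\Bigl(\sum_r\xi_r,Z\Bigr)\le C\Bigl(\bE\sum_r\xi_r^4+\Var\sum_rb_r\Bigr)^{1/5}.
\end{equation}

\begin{proof}[Proof for Theorem \ref{thm:rate}]
If $\ve s_n<1$, then $\Lambda_n(\ve)=1$ and the claim is trivial, since $\sigma_n\le Cs_n$. So let $y=\ve s_n\ge1$. Write $D_r=D_r'+D_r''$, where $D_r'$ is $D_r\one_{\{\ka_r\le y\}}$ minus its conditional mean given $\om_r$. By Corollary \ref{cor:pot}(iii) and \eqref{eq:nu},
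\begin{equation}\label{eq:trunc}
\bE\sum_r(D_r')^4\le C\ve^2s_n^4,\qquad \bE\sum_r(D_r'')^2\le Cs_n^2\Lambda_n(\ve).
\end{equation}

Let $Q(\om)=\bE[(D_r')^2\mid\om_r=\om]$. By \eqref{eq:tail}, $Q\le Cy$. Suppose that $\om\sim_d\om'$, and that these histories end at $j<n$. Passing from $\om$ to $\om'$ changes $p(k\mid\om)$ by a factor $1+O(2^{-d})$. It changes $D(\om,k)$ by at most $C2^{-d}\le C2^{-d}\ka(j,k\wedge n)$, and it does not change the truncation. So \eqref{eq:tail} and the Cauchy--Schwarz inequality give $|Q(\om)-Q(\om')|\le Cy2^{-d}$. Thus $\|Q\|\le Cy$. Apply Corollary \ref{cor:pot}(iii) to $Q$, restricted to histories that end before time $k$. This gives
\begin{equation}\label{eq:conc}
\Var\sum_{r:\,\tau_r<k}Q(\om_r)\le C\ve^2s_n^4\qquad\text{for all }k\le n .
\end{equation}

Let $\sigma'$ be the standard deviation of $\sum_rD_r'$. By \eqref{eq:SD} and \eqref{eq:trunc},
\[
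\Bigl\|W_n-\frac1{\sigma_n}\sum_rD_r'\Bigr\|_2\le\delta:=C\,\frac{1+s_n\Lambda_n(\ve)^{1/2}}{\sigma_n}.
\]
Here $1/\sigma_n\le\ve s_n/\sigma_n\le C\ve s_n^2/\sigma_n^2$. So either the asserted bound is trivial, or $\delta\le1/2$. In the latter case $|\sigma'/\sigma_n-1|\le\delta$, and $W_n$ is within $2\delta$ of $\sum_rD_r'/\sigma'$ in $L^2$. By \eqref{eq:HB}, \eqref{eq:trunc}, \eqref{eq:conc} and Chebyshev's inequality,
\[
d_K(W_n,Z)\le C(\ve^2s_n^4/\sigma_n^4)^{1/5}+C\delta^{2/3}.
\]
This implies the claim.
\end{proof}

\section{Proof for Theorem \ref{thm:main}}\label{sec:iff}

By Theorem \ref{thm:var}, $\sigma_n\asymp s_n\to\infty$, and $\sigma_k\le C\sigma_n$ for $k\le n$ and $n$ large. Since $k_n(1)=n$, (b) implies (a).

For $0\le k\le n$ let $r(k)=\min\{r:\tau_r\ge k\}$, and put
\[
M_k=\sum_{r<r(k)}D_r=\bE[\widetilde S_n\mid\om_{r(k)}]-\bE\widetilde S_n,\qquad O_k=\ka(k,\tau_{r(k)}\wedge n).
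\]
We have $M_k=S_k+V(\om_{r(k)})-\bE\widetilde S_n+O(1)$. By Corollary \ref{cor:pot}(i), $V(\om_{r(k)})$ is within $CO_k$ of the constant $V((0,1,\dots,k))$. Since $\bE M_k=0$, it follows that
\begin{equation}\label{eq:MS}
|M_k-(S_k-\bE S_k)|\le C(O_k+\bE O_k).
\end{equation}
By \eqref{eq:mono}, $O_k\le C\ka_r$ whenever $\tau_r<k\le\tau_{r+1}$. Also $|\sigma_{k+1}-\sigma_k|\le C$, so
\begin{equation}\label{eq:time}
\sigma_{k_n(t)}^2/\sigma_n^2\to t\qquad\text{for every }t\in[0,1].
\end{equation}

\subsection{Condition (c) implies (b)}
By (c) and \eqref{eq:nu}, $\bE\max_r\ka_r^2=o(s_n^2)$. So the left side of \eqref{eq:MS}, maximized over $k\le n$, is $o(\sigma_n)$ in $L^2$. It therefore suffices to treat the process $M_{k_n(t)}/\sigma_n$, whose variance tends to $t$ by \eqref{eq:time}.

For fixed $\ve$, the sum $\sum_{r<r(k)}\bE[D_r^2\mid\om_r]$ differs from the sum in \eqref{eq:conc} by at most $Cs_n^2\Lambda_n(\ve)$ in $L^1$. Letting $n\to\infty$ and then $\ve\to0$, we obtain
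\[
\frac1{\sigma_n^2}\sum_{r<r(k_n(t))}\bE[D_r^2\mid\om_r]\to t\qquad\text{in probability}.
\]
The variables $D_r/\sigma_n$ satisfy Lindeberg's condition, because $|D_r|\le C\ka_r$. These two facts are the hypotheses of the functional CLT for martingale arrays \cite[Theorem 3.2]{He}, applied with the stopping times $r(k_n(t))$. This proves (b).

\subsection{Condition (a) implies (c)}
Assume (a). If $k\le n$ depends on $n$ and $\sigma_k/\sigma_n\to\theta$ along a subsequence, then along that subsequence
\begin{equation}\label{eq:gauss}
(S_k-\bE S_k)/\sigma_n\stackrel{D}{\to}\cN(0,\theta^2).
\end{equation}
This follows from (a) if $\theta>0$, since then $k\to\infty$, and from Chebyshev's inequality if $\theta=0$.

\smallskip
\textbf{Step 1: the variance changes slowly.} Write $w(k,k']=\sum_{k<i\le k'}w_i$. We claim that there is a sequence $A_n\to\infty$ with
\begin{equation}\label{eq:flat}
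\max\bigl\{|\sigma_{k'}-\sigma_k|:\ k\le k'\le n,\ w(k,k']\le A_n\sigma_n\bigr\}=o(\sigma_n).
\end{equation}
By a diagonal argument, it suffices to prove this with $A_n$ replaced by any constant. By (P) and Lemma \ref{lem:reward}, $S_k\le S_{k'}$ and $\bE S_{k'}-\bE S_k\le C(1+w(k,k'])$. Suppose the claim fails. Then along a subsequence $(S_k-\bE S_k)/\sigma_n$ and $(S_{k'}-\bE S_k)/\sigma_n$ converge, by \eqref{eq:gauss}, to normal laws with different variances, one of which may be zero. The second law stochastically dominates the first. But two such laws are never stochastically ordered.

\smallskip
\textbf{Step 2: choosing cut points.} By \eqref{eq:mono} and \eqref{eq:nu},
\begin{equation}\label{eq:avg}
\sum_{k=1}^nw_k\,\bE O_k\le C\,\bE\sum_{r:\,\tau_r<n}\ka_r\,w(\tau_r,\tau_{r+1}\wedge n]\le Cs_n^2 .
\end{equation}
Fix an integer $J\ge2$. For $0<i<J$, consider the window of times $k>k_n(i/J)$ with $w(k_n(i/J),k]\le A_n\sigma_n$. By \eqref{eq:time} and \eqref{eq:flat}, for large $n$ this window ends before $k_n((i+1)/J)$. Its total weight $\sum w_k$ is at least $A_n\sigma_n-C$. By \eqref{eq:avg}, it contains a time $l_i$ with $\bE O_{l_i}\le C\sigma_n/A_n$. With $l_0=0$ and $l_J=n$, we have found times $l_0<l_1<\dots<l_J$ such that
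\[
\sigma_{l_i}^2/\sigma_n^2\to i/J,\qquad \bE O_{l_i}=o(\sigma_n).
\]
By \eqref{eq:MS} and \eqref{eq:gauss}, $M_{l_i}/\sigma_n$ converges in distribution to $\cN(0,i/J)$.

\smallskip
\textbf{Step 3: the blocks are Gaussian.} Let $\Delta_i=(M_{l_i}-M_{l_{i-1}})/\sigma_n$. By \eqref{eq:MS}, up to a constant and an error that tends to zero in $L^1$, $\Delta_i$ equals
\[
\frac1{\sigma_n}\sum_{r>r(l_{i-1}),\ \tau_r\le l_i}v(\om_r).
\]
By Corollary \ref{cor:pot}(i), the conditional law of this variable given $\om_{r(l_{i-1})}$ is within Wasserstein distance $CO_{l_{i-1}}/\sigma_n$ of a non-random law. Since $M_{l_{i-1}}$ is a function of $\om_{r(l_{i-1})}$, for each $t\in\bR$ we get
\[
\bE\exp(\mathrm itM_{l_i}/\sigma_n)=\bE\exp(\mathrm itM_{l_{i-1}}/\sigma_n)\ \bE\exp(\mathrm it\Delta_i)+o(1).
\]
Thus $\Delta_i$ converges in distribution to $\cN(0,1/J)$. By Fatou's lemma, $\liminf_n\bE\Delta_i^2\ge1/J$. By orthogonality and \eqref{eq:SD}, $\sum_i\bE\Delta_i^2\to1$. Hence $\bE\Delta_i^2\to1/J$, and $\Delta_i^2$ is uniformly integrable. For $\Phi(u)=\min\{u^2,u^4\}$ we conclude that
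\begin{equation}\label{eq:fourth}
\limsup_n\bE\Phi(\Delta_i)\le3/J^2 .
\end{equation}

\smallskip
\textbf{Step 4: the increments are small.} Split $\Delta_i$ into $\Delta'=\Delta_i\one_{\{|\Delta_i|\le1\}}$ and $\Delta''=\Delta_i-\Delta'$. Let $\xi_r'$ and $\xi_r''$ be the increments of the martingales $\bE[\Delta'\mid\om_r]$ and $\bE[\Delta''\mid\om_r]$. Then $\xi_r'+\xi_r''=D_r/\sigma_n$ for $r(l_{i-1})\le r<r(l_i)$. We have $\Phi(\xi'+\xi'')\le16(\xi')^4+4(\xi'')^2$. So Burkholder's square function inequality \cite{Bu} and orthogonality give
\[
\bE\sum_{r(l_{i-1})\le r<r(l_i)}\Phi(D_r/\sigma_n)\le C\,\bE(\Delta')^4+4\,\bE(\Delta'')^2\le C\,\bE\Phi(\Delta_i).
\]
Sum over $i$ and use \eqref{eq:fourth}. This gives $\limsup_n\bE\sum_r\Phi(D_r/\sigma_n)\le C/J$, and since $J$ is arbitrary, the limit is zero.

For $0<\delta<1$ we have $u^2\min\{1,|u|\}\le\delta u^2+\Phi(u)/\delta$. Hence
\[
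\bE\sum_rD_r^2\min\{1,|D_r|/\sigma_n\}=o(\sigma_n^2).
\]
Now \eqref{eq:reverse} with $m_1=\lfloor\ve s_n/K\rfloor$ gives $\Lambda_n(\ve)\to0$. The proof for Theorem \ref{thm:main} is complete.\qed

\section{Proof for Theorem \ref{thm:sparse}}\label{sec:sparse}

In this section constants may also depend on $a$ and $\gamma$. Put $\ell_k=k^\vartheta$ and $K_k=\ell_k^{1/\beta}$. Note that $\vartheta<1$ if and only if $a<\beta/\gamma$.

Let $0\le j<k$ and $\ell=k-j$. The number of $i\in(j,k]$ with $\alpha_i=\gamma$ is $k^{1/a}-j^{1/a}+O(1)$, and $k^{1/a}-j^{1/a}\asymp\ell k^{1/a-1}$. So Lemma \ref{lem:branches}(iii) gives
\begin{equation}\label{eq:xsparse}
x_{j,k}\asymp\bar x_k(\ell):=\min\bigl\{\ell^{-1/\beta},\,K_k^{-1}(\ell/\ell_k)^{-1/\gamma}\bigr\}.
\end{equation}
We claim that
\begin{equation}\label{eq:ksparse}
\ka(j,k)\asymp\max\bigl\{\ell^{1/\beta},\,K_k\,\ell/\ell_k\bigr\}.
\end{equation}
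The argument is the standard one for renewal functions; compare \cite{Er}. Let $u_i$ be the probability that $i$ is a return, given a history ending at $j$. Decomposing according to the last return, we have $\sum_{i=j}^{k'}u_ix_{i,k'}\asymp1$ for all $k'\ge j$. Suppose first that $j\ge k/2$, so that $x_{i,k'}\asymp\bar x_k(k'-i)$ for $j\le i<k'\le k+\ell$. Sum the last-return relation over $k'\in[j,k]$ for a lower bound, and over $k'\in[j,k+\ell]$ for an upper bound. With \eqref{eq:cap}, this gives
\[
\ka(j,k)\asymp\frac{\ell}{\sum_{d=1}^{\ell}\bar x_k(d)}\asymp\frac{\ell}{\min\{\ell,\ell_k\}^{1-1/\beta}},
\]
which is \eqref{eq:ksparse}. For $\ell=k$ the right side of \eqref{eq:ksparse} is a positive power of $k$. So \eqref{eq:mono} and summation over dyadic intervals prove \eqref{eq:ksparse} for $j=0$. By \eqref{eq:mono} it then holds for all $j<k/2$.

Combining \eqref{eq:xsparse} and \eqref{eq:ksparse}, we find that
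\[
x_{j,k}\asymp\min\{u^{-1},K_k^{1/\gamma-1}u^{-1/\gamma}\},\qquad u=\ka(j,k).
\]
Since $K_k\le K_n$ for $k\le n$, and $\sum_{j<n}w_j\le\ka(0,n)$, it follows that
\begin{equation}\label{eq:nusparse}
\nu_n([u,\infty))\le C\ka(0,n)\min\{u^{-1},K_n^{1/\gamma-1}u^{-1/\gamma}\},\qquad u\ge1 .
\end{equation}
As $\ka(0,n)$ is comparable to a positive power of $n$, there is $\delta>0$ such that $\sum_{\delta n\le j\le n/2}w_j\ge c\ka(0,n)$ for large $n$.

\smallskip
\textbf{The case $\vartheta<1$.} Here $\ka(0,n)\asymp K_nn/\ell_n$. By \eqref{eq:nusparse}, for each fixed $p\in[2,1/\gamma)$,
\[
\int u^p\,d\nu_n(u)\le C\ka(0,n)K_n^{p-1}.
\]
For $\delta n\le j\le n/2$ and $k=j+\lceil\ell_n\rceil$, we have $\ka(j,k)\asymp K_n$ and $x_{j,k}\asymp1/K_n$. Hence $s_n^2\asymp\ka(0,n)K_n\asymp n\ell_n^{2/\beta-1}$. Choosing $p\in(2,1/\gamma)$, we obtain
\[
\Lambda_n(\ve)\le\ve^{2-p}s_n^{-p}\int u^p\,d\nu_n(u)\le C\ve^{2-p}(\ell_n/n)^{p/2-1}\to0 .
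\]

\smallskip
\textbf{The case $\vartheta\ge1$.} Here $\ka(j,k)\asymp(k-j)^{1/\beta}\asymp1/x_{j,k}$. The measure $\nu_n$ is supported in $[1,Cn^{1/\beta}]$, so \eqref{eq:nusparse} gives $s_n^2\le Cn^{2/\beta}$. On the other hand,
\[
\nu_n([cn^{1/\beta},\infty))\ge\sum_{j\le n/2}w_jx_{j,n-1}\ge c .
\]
Thus $s_n\asymp n^{1/\beta}$, and $\Lambda_n(\ve)\ge c$ for small $\ve$.

\smallskip
In both cases the assertions follow from Theorems \ref{thm:var} and \ref{thm:main}.\qed

\end{document}
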